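\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ri}{{\mathrm{i}}}
\newcommand{\re}{{\mathrm{e}}}
\newcommand{\erfc}{\mathrm{erfc}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Computing Fresnel Integrals via Mapped Trapezium Rules:\\ Doubling the Exponent of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alazah, Chandler-Wilde and La Porte ({\em Numer. Math.} {\bf 128} (2014), 635--661) showed that an $N$-point trapezium rule with a pole correction approximates the Fresnel integrals, uniformly on the real line, with an error of order $\re^{-\pi N}$. We show that an elementary change of variable, which adds one square root to each evaluation, improves this to $\re^{-2\pi N}$, up to slowly growing factors. Our bounds are explicit and cover absolute and relative errors. They guarantee a relative error below $10^{-15}$ on the whole real line with $N=6$, where $N=12$ was needed before. The same rule approximates the Faddeeva function throughout the complex plane, doubling the exponent obtained for that problem by Al Azah and Chandler-Wilde ({\em SIAM J. Numer. Anal.} {\bf 59} (2021), 2346--2367). For the complex problem we also prove that the exponent $2\pi$ is optimal, over all choices of nodes and weights, among symmetric rules whose correction term is negligible where the Gaussian is.
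\end{abstract}

\section{Introduction}\label{sec:intro}

The Fresnel integrals are the entire functions
\[
C(x):=\int_0^x\cos\left(\tfrac12\pi t^2\right)\rd t,\qquad
S(x):=\int_0^x\sin\left(\tfrac12\pi t^2\right)\rd t,\qquad
F(x):=\tfrac12\erfc\big(\re^{-\ri\pi/4}x\big).
\]
For real $x$ we have $F(x)=\pi^{-1/2}\re^{-\ri\pi/4}\int_x^\infty\re^{\ri t^2}\rd t$ and
\begin{equation}\label{CSF}
C(x)+\ri S(x)=\sqrt2\,\re^{\ri\pi/4}\Big(\tfrac12-F\big(\sqrt{\pi/2}\,x\big)\Big).
\end{equation}
All three can be obtained from the Faddeeva function $w(z):=\re^{-z^2}\erfc(-\ri z)$, since
\begin{equation}\label{Fw}
F(x)=\tfrac12\,\re^{\ri x^2}w\big(\re^{\ri\pi/4}x\big).
\end{equation}
We will use three known facts about $w$. The first is the representation \cite[(7.1.4)]{AS}
\begin{equation}\label{wint}
w(z)=\frac{\ri z}{\pi}\int_{-\infty}^\infty\frac{\re^{-t^2}}{z^2-t^2}\,\rd t,\qquad \Ima z>0.
\end{equation}
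The second is the pair of symmetries
\begin{equation}\label{wsym}
w(z)+w(-z)=2\re^{-z^2},\qquad w(-\bar z)=\overline{w(z)},
\end{equation}
which give $F(-x)=1-F(x)$. The third is the estimate \cite[Theorem 6]{ACL}
\begin{equation}\label{wbounds}
\frac{1}{1+\sqrt\pi\,|z|}\le|w(z)|\le1,\qquad \Ima z\ge0.
\end{equation}

The trapezium rule converges rapidly for \eqref{wint} provided that the poles at $t=\pm z$ are compensated by a residue term. This idea is due to Chiarella and Reichel \cite{CR}, Matta and Reichel \cite{MR}, and Hunter and Regan \cite{HR}. Alazah, Chandler-Wilde and La Porte \cite{ACL} developed it into the $N$-term approximation
\begin{equation}\label{old}
\widetilde F_N(x):=\frac{1}{1+\exp(2A_Nx\re^{-\ri\pi/4})}+\frac{x}{A_N}\,\re^{\ri(x^2+\pi/4)}\sum_{k=1}^N\frac{\re^{-\tau_k^2}}{x^2+\ri\tau_k^2},
\end{equation}
where $A_N=\sqrt{(N+1/2)\pi}$ and $\tau_k=(k-1/2)\pi/A_N$. Their main results \cite[Theorems 3 and 5]{ACL} are that
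\begin{equation}\label{oldbounds}
|F(x)-\widetilde F_N(x)|\le\tilde c_N\frac{\re^{-\pi N}}{\sqrt{N+1/2}}\quad(x\in\R),\qquad
\frac{|F(x)-\widetilde F_N(x)|}{|F(x)|}\le\tilde c_N^*\,\re^{-\pi N}\quad(x\ge0),
\end{equation}
where $\tilde c_N$ decreases from about $0.825$ to $0.208$, and $\tilde c_N^*$ from about $10.4$ to $2.3$.

The exponent $\pi$ results from balancing two errors. With step $h$ the discretisation error is about $\re^{-\pi^2/h^2}$ and the truncation error is about $\re^{-N^2h^2}$. Equal spacing is wasteful, however, because nodes at which the Gaussian is already small need not be as dense as those near the origin. In this paper we apply the trapezium rule in a new variable that exploits this. Our contributions are: (i) an approximation with the same structure as \eqref{old} for which $\re^{-\pi N}$ is replaced by $\re^{-2\pi N}$; (ii) the same improvement for $w(z)$ in the whole complex plane; (iii) a lower bound showing that, in the complex plane, no other choice of nodes and weights gives a larger exponent.

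\subsection{Other methods and related work}\label{sec:other}

The strongest uniform bounds that we know of for $N$-term formulae of this kind are \eqref{oldbounds} and their extension by Al Azah and Chandler-Wilde \cite[Theorem 1.1]{AC}. The approximation to $w$ in \cite{AC}, using $n$ quadrature points, has
\begin{equation}\label{ACbounds}
\text{absolute error}\le C_1\re^{-\pi(n-1)}\ \text{ in }\C,\qquad
\text{relative error}\le C_2\sqrt n\,\re^{-\pi(n-1)}\ \text{ in }\Ima z\ge0,
\end{equation}
with $C_1\approx0.67$ and $C_2\approx3.97$. Ionu\c{t} and Hateley \cite{IH} combine \eqref{old} with Taylor and asymptotic series, and Guercilena \cite{Gu} gives a tuned implementation of the equally spaced rule for $w$. Both use $12$ terms in double precision. Other established methods include the rational expansion of Weideman \cite{We}, and piecewise schemes such as those of Cody \cite{Cody} and Poppe and Wijers \cite{PW}. A piecewise scheme can trade terms against the number of pieces, so that its term count is not directly comparable with that of a single formula.

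Several of our ingredients have a history. Changing variable to accelerate a quadrature rule is classical (see, {\em e.g.}, \cite{TM,HT}), and Bialecki \cite{Bi} gives a general theory of pole corrections for transformed trapezium rules. The leading part of our substitution is $\omega=t\sqrt{2L-t^2}$, which turns $\re^{-t^2}$ into $\exp(\sqrt{L^2-\omega^2}-L)$. This is the ``exponential of semicircle'' kernel of Barnett, Magland and af Klinteberg \cite{BMK,Ba}, which outperforms the truncated Gaussian in the nonuniform FFT. Blaschke products and potential theory are standard tools for lower bounds on worst-case quadrature errors (see, {\em e.g.}, \cite{Su,GKT}); our lower bound uses them for the single function $w$. To our knowledge the application of this substitution to \eqref{wint}, and the resulting upper and lower bounds, are new.

\subsection{Summary of the main results}\label{sec:summary}

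Throughout, $N$ is a positive integer and
\begin{equation}\label{Ldef}
L:=\left(2N+\tfrac14\right)\pi,\qquad m_N:=11+\log N,
\end{equation}
so that $9\pi/4\le L\le9\pi N/4$. For $k=1,\dots,N$ let $\phi_k$ be the unique root in $(0,\pi/2)$ of
\begin{equation}\label{kepler}
L\sin\phi_k+\phi_k=(2k-1)\pi,
\end{equation}
and define positive nodes and weights by
\begin{equation}\label{nodes}
t_k:=\sqrt{2L}\,\sin(\phi_k/2),\qquad a_k:=\frac{\sqrt{2L-t_k^2}}{L+1-t_k^2}\;\re^{-t_k^2}.
\end{equation}
Our approximation to $F(x)$ is
\begin{equation}\label{FN}
F_N(x):=\frac{L}{L+(L-\ri x^2+v)\,\re^{v}}+x\,\re^{\ri(x^2+\pi/4)}\sum_{k=1}^N\frac{a_k}{x^2+\ri t_k^2},
\qquad v:=\re^{-\ri\pi/4}x\sqrt{2L-\ri x^2},
\end{equation}
where the square root takes its principal value. It has the following properties.

\begin{itemize}
\item For every $N\ge1$ and $x\in\R$ (Theorem \ref{thm:main}),
\[
|F(x)-F_N(x)|\le0.052\,m_N\,\re^{-2\pi N},\qquad
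\frac{|F(x)-F_N(x)|}{|F(x)|}\le0.79\,m_N\sqrt N\,\re^{-2\pi N}.
\]
These bounds are smaller than \eqref{oldbounds} for every $N$.
\item A single formula serves for all real $x$. It is analytic in the region $\Ima x^2>-L$, which contains the real axis, and satisfies $F_N(-x)=1-F_N(x)$. The associated approximations to $C$ and $S$ keep small relative errors as $x\to0$ (Theorem \ref{thm:CS}).
\item The same nodes and weights approximate $w$ in all of $\C$ with an error $O(N\re^{-2\pi N}\log N)$ as $N\to\infty$ (Theorem \ref{thm:w}), and the exponent $2\pi$ is best possible there in the sense of Corollary \ref{cor:opt}.
\end{itemize}

The paper is arranged as follows. We derive \eqref{FN} and bound its error in \S\ref{sec:F}, where we also treat complex arguments and optimality. The functions $C$ and $S$ are the subject of \S\ref{sec:CS}, and \S\ref{sec:compare} compares bounds and costs with those of earlier methods. The lower bound is proved in the appendix.

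\section{The Approximation for $F(x)$ and its Error Bounds}\label{sec:F}

Our new variable of integration is
\begin{equation}\label{Theta}
\Theta(t):=t\sqrt{2L-t^2}+2\arcsin\frac{t}{\sqrt{2L}},
\end{equation}
an odd analytic function on the plane cut along the real rays $|t|\ge\sqrt{2L}$. The first term is responsible for the improved exponent. The second makes the correction term decay at infinity, which is needed for relative accuracy.

The map $t=\sqrt{2L}\sin(\zeta/2)$ takes the strip $|\Rea\zeta|<\pi$ conformally onto the cut plane and preserves the sign of the imaginary part. In this variable
\begin{equation}\label{zeta}
t^2=L-L\cos\zeta,\qquad\Theta(t)=L\sin\zeta+\zeta.
\end{equation}
Writing $\zeta=\phi+\ri\sigma$, we have
\begin{equation}\label{parts}
\begin{aligned}
\Rea t^2&=L-L\cos\phi\cosh\sigma,&\qquad\Ima t^2&=L\sin\phi\sinh\sigma,\\
\Rea\Theta&=L\sin\phi\cosh\sigma+\phi,&\Ima\Theta&=L\cos\phi\sinh\sigma+\sigma.
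\end{aligned}
\end{equation}
In particular, the region $\Rea t^2\le L$ corresponds to the strip $|\phi|\le\pi/2$, and in that region $\Theta(t)$ is real only if $t$ is real. Moreover
\[
\Theta'(t)=\frac{2(L+1-t^2)}{\sqrt{2L-t^2}},
\]
so that $\Theta$ increases on $[-\sqrt L,\sqrt L]$, and \eqref{kepler} and \eqref{nodes} say that
\[
\Theta(t_k)=(2k-1)\pi,\qquad a_k=2\re^{-t_k^2}/\Theta'(t_k).
\]
Thus the midpoint form of the trapezium rule in the variable $\Theta$, with step $2\pi$ and nodes $\pm t_1,\dots,\pm t_N$, approximates \eqref{wint} by
\begin{equation}\label{rN}
r_N(z):=2\ri z\sum_{k=1}^N\frac{a_k}{z^2-t_k^2}.
\end{equation}
The pole correction will turn out to be
\begin{equation}\label{psi}
\psi(z):=\frac{2\re^{-z^2}}{1+\re^{-\ri\Theta(z)}},\qquad\Rea z^2\le L.
\end{equation}
Since $\Theta$ is odd and real on the real axis,
\begin{equation}\label{psisym}
\psi(z)+\psi(-z)=2\re^{-z^2},\qquad\psi(-\bar z)=\overline{\psi(z)}.
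\end{equation}
In the notation of \eqref{zeta}, $L\re^{-\ri\zeta}=L-t^2-\ri t\sqrt{2L-t^2}$. Putting $t=\re^{\ri\pi/4}x$ we find that \eqref{FN} can be written as
\begin{equation}\label{FNpsi}
F_N(x)=\tfrac12\,\re^{\ri x^2}\big(r_N(z)+\psi(z)\big),\qquad z=\re^{\ri\pi/4}x.
\end{equation}

We will express the error as an integral along a hyperbola. Let $T>0$ satisfy
\begin{equation}\label{Trange}
L-\pi/2\le T^2\le L,
\end{equation}
and let $\Gamma_T:=\{t:\Rea t^2=T^2,\ \Ima t\ge0\}$. We orient $\Gamma_T$ from $-T$ to infinity along its left arc, and from infinity to $T$ along its right arc. As $t$ traverses $\Gamma_T$, its square covers the line $\Rea s=T^2$ once, and we parametrise $\Gamma_T$ by
\begin{equation}\label{param}
t^2=T^2+\ri L\sinh\tau,\qquad\tau\in\R.
\end{equation}
Set
\begin{equation}\label{gdef}
q:=2\sinh\frac{|\tau|}{2},\qquad q_0:=\sqrt{\frac{\pi}{6L}},\qquad
g(\tau):=\begin{cases}2\re^{-|\tau|/2},&q\le q_0,\\ \re^{-|\tau|/2}/q,&q>q_0.\end{cases}
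\end{equation}
Since $q_0^{-2}=12N+3/2$ we have $q_0<0.273$, and hence
\begin{equation}\label{gle}
g(\tau)\le\frac{\re^{-|\tau|/2}}{q}=\frac{1}{\re^{|\tau|}-1},\qquad\tau\ne0.
\end{equation}

\begin{lemma}\label{lem:psi}
Suppose that \eqref{Trange} holds. Then:
\begin{itemize}
\item[(a)] $|1\pm\re^{-\ri\Theta(t)}|\ge1/g(\tau)$ for $t\in\Gamma_T$, so that $|\psi(t)|\le2\re^{-T^2}g(\tau)$ there;
\item[(b)] $t_N<T$, and the poles of $\psi$ in $\Rea t^2\le T^2$ are simple poles at $\pm t_1,\dots,\pm t_N$, the residue at each of $\pm t_k$ being $-\ri a_k$;
\item[(c)] $\psi(t)=O(|t|^{-2})$ as $t\to\infty$ in $\{\Rea t^2\le L,\ \Ima t>0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By symmetry we may take $t$ on the right arc, so that $0<\phi\le\pi/2$ and $\sigma,\tau\ge0$. From \eqref{parts} and \eqref{param}, $\sinh\tau=\sin\phi\sinh\sigma$. Therefore $\Ima\Theta\ge\sigma\ge\tau$, and $\rho:=|\re^{-\ri\Theta}|\ge\re^{\tau}$. This gives $|1\pm\re^{-\ri\Theta}|\ge\re^\tau-1=q\re^{\tau/2}$, which is the claim when $q>q_0$.

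For $q\le q_0$ we locate $\Rea\Theta$. Since $\sin^2\phi\cosh^2\sigma=\sin^2\phi+\sinh^2\tau\le\cosh^2\tau$ and $\cosh\tau=1+q^2/2$,
\[
\Rea\Theta\le L+\tfrac12Lq^2+\tfrac12\pi.
\]
On the other hand, $L\cos\phi\le L-T^2\le\pi/2$. Thus $\cos\phi\le2/9$, so that $\phi>1$, and
\[
\Rea\Theta\ge L\sin^2\phi+\phi=L-L\cos^2\phi+\phi\ge L-\pi/9+\phi>L.
\]
As $Lq_0^2/2=\pi/12$, it follows that
\begin{equation}\label{phase}
\alpha:=\Rea\Theta-2\pi N\in[\pi/4,5\pi/6],\qquad q\le q_0.
\end{equation}
Hence
\[
|1\pm\re^{-\ri\Theta}|^2=(\rho-1)^2+2\rho(1\pm\cos\alpha)\ge(2-\sqrt3)\rho>\re^\tau/4,
\]
which is the claim when $q\le q_0$.

(b) The poles are the points at which $\Theta$ is an odd multiple of $\pi$, so they are real. By \eqref{phase} with $\tau=0$, $2N\pi<\Theta(T)<(2N+1)\pi$. Since $\Theta$ is odd and increasing, the poles are as stated. The residue at $\pm t_k$ is $2\re^{-t_k^2}/(\ri\Theta'(t_k))=-\ri a_k$.

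(c) For $\sigma>0$ and $|\phi|\le\pi/2$, \eqref{parts} gives $|1+\re^{-\ri\Theta}|\ge\re^{L\cos\phi\sinh\sigma}(\re^\sigma-1)$. Therefore
\[
|\psi(t)|\le\frac{2\exp(-L+L\re^{-\sigma}\cos\phi)}{\re^\sigma-1}\le\frac{2}{\re^\sigma-1},
\]
while $|t|^2=L(\cosh\sigma-\cos\phi)$.
\end{proof}

The quantity that we need to estimate is
\begin{equation}\label{ET}
\cE_T(z):=\begin{cases}w(z)-r_N(z)-\psi(z),&\Rea z^2<T^2,\\ w(z)-r_N(z),&\Rea z^2>T^2.\end{cases}
\end{equation}
The residue of $r_N$ at each of $\pm t_k$ is $\ri a_k$, so by Lemma \ref{lem:psi}(b) the singularities of $r_N+\psi$ are removable. Thus $\cE_T$ is analytic off the hyperbola $\Rea z^2=T^2$. By \eqref{wsym} and \eqref{psisym} it satisfies $\cE_T(-\bar z)=\overline{\cE_T(z)}$, and it is odd in $\Rea z^2<T^2$. Together with \eqref{FNpsi}, this establishes the analyticity and symmetry of $F_N$ claimed in \S\ref{sec:summary}.

\begin{proposition}\label{prop:rep}
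Suppose that \eqref{Trange} holds, $\Ima z>0$, and $z\notin\Gamma_T$. Then
\begin{equation}\label{rep}
\cE_T(z)=\frac{\ri z}{\pi}\left(\int_{T^2}^\infty\frac{\re^{-s}}{z^2-s}\,\frac{\rd s}{\sqrt s}+\int_{\Gamma_T}\frac{\psi(t)}{z^2-t^2}\,\rd t\right).
\end{equation}
\end{proposition}

\begin{proof}
Let $J$ be the integral of $\psi(t)/(z^2-t^2)$ from $-T$ to $T$ along the real axis, with small semicircular indentations above the points $\pm t_k$. By \eqref{psisym}, $\psi(t)-\re^{-t^2}$ is odd and contributes nothing to the principal value. Shrinking the semicircles and using Lemma \ref{lem:psi}(b), we get
\[
J=\int_{-T}^T\frac{\re^{-t^2}}{z^2-t^2}\,\rd t-2\pi\sum_{k=1}^N\frac{a_k}{z^2-t_k^2}.
\]
By Lemma \ref{lem:psi}(b) and (c) the path can be moved up to $\Gamma_T$. The only pole that can be crossed is $t=z$, which is crossed precisely when $\Rea z^2<T^2$, and has residue $-\psi(z)/(2z)$. Thus
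\[
J=\int_{\Gamma_T}\frac{\psi(t)}{z^2-t^2}\,\rd t-\frac{\pi\ri}{z}\,\psi(z),
\]
the last term being absent if $\Rea z^2>T^2$. Equate the two expressions for $J$, multiply by $\ri z/\pi$, and use \eqref{wint}, substituting $s=t^2$ in the integral over $|t|>T$. This gives \eqref{rep}.
\end{proof}

All our upper bounds come from the next estimate, in which $\log^+y:=\max(\log y,0)$.

\begin{proposition}\label{prop:bound}
Suppose that \eqref{Trange} holds, $\Ima z\ge0$, and $d:=|\Rea z^2-T^2|>0$. Then
\begin{equation}\label{key}
|\cE_T(z)|\le\frac{L\,|z|\,\re^{-T^2}}{\pi T\,|z^2-T^2|}\left(m_N+2\log^+\frac Ld\right).
\end{equation}
\end{proposition}

\begin{proof}
By symmetry and continuity we may assume that $0<\arg z<\pi/2$, so that $\Ima z^2>0$. Denote the two integrals in \eqref{rep} by $I_1$ and $I_2$.

In $I_1$ we rotate the path to the ray $s=T^2+u\re^{-\ri\pi/4}$, $u\ge0$. On this ray $|s|\ge T^2$ and $|\re^{-s}|=\re^{-T^2-u/\sqrt2}$. The angle between $z^2-T^2$ and the ray is at least $\pi/4$, so that $|z^2-s|\ge|z^2-T^2|/\sqrt2$. Hence
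\begin{equation}\label{I1}
|I_1|\le\frac{2\re^{-T^2}}{T\,|z^2-T^2|}.
\end{equation}

In $I_2$ we use \eqref{param}. Since $T^2\le L$ we have $|t|^2\ge T^2\cosh\tau$, so that
\[
|\rd t|=\frac{L\cosh\tau}{2|t|}\,\rd\tau\le\frac{L}{2T}\sqrt{\cosh\tau}\,\rd\tau.
\]
Also $|z^2-T^2|\le|z^2-t^2|+L|\sinh\tau|$. Combining these with Lemma \ref{lem:psi}(a) gives
\begin{equation}\label{I2}
|I_2|\le\frac{L\re^{-T^2}}{T\,|z^2-T^2|}\,(K_1+K_2),
\end{equation}
where
\[
K_1:=\int_{-\infty}^\infty g(\tau)\sqrt{\cosh\tau}\,\rd\tau,\qquad
K_2:=\int_{-\infty}^\infty\frac{L|\sinh\tau|\,g(\tau)\sqrt{\cosh\tau}}{|z^2-t^2|}\,\rd\tau.
\]

To bound $K_1$, note that $\re^{-|\tau|/2}\sqrt{\cosh\tau}\le1$, and that $\rd\tau=\rd q/\sqrt{1+q^2/4}$ for $\tau>0$. Thus
\[
K_1\le4q_0+2\int_{q_0}^\infty\frac{\rd q}{q\sqrt{1+q^2/4}}=4q_0+2\arsinh\frac{2}{q_0}.
\]
Now $2/q_0\le\sqrt{54N}$, and $\arsinh(\lambda y)\le\arsinh y+\log\lambda$ for $\lambda\ge1$ and $y\ge0$. Therefore
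\begin{equation}\label{K1}
K_1\le1.092+2\arsinh\sqrt{54}+\log N\le6.48+\log N.
\end{equation}

To bound $K_2$, put $y=\sinh\tau$, $X=\Ima z^2/L$ and $D=d/L$, so that $|z^2-t^2|=L\sqrt{D^2+(y-X)^2}$. By \eqref{gle}, $|\sinh\tau|\,g(\tau)\le(1+\re^{-|\tau|})/2$, and so
\[
K_2\le\int_{-\infty}^\infty\frac{f(y)\,\rd y}{\sqrt{D^2+(y-X)^2}},\qquad f(y):=\frac{1+\re^{-|\tau|}}{2\sqrt{\cosh\tau}}.
\]
The functions $f(y)$ and $(D^2+y^2)^{-1/2}$ are positive, even, and decreasing in $|y|$. By the Hardy--Littlewood rearrangement inequality \cite[Theorem 3.4]{LL}, the last integral is therefore largest when $X=0$. For $X=0$ and $D\ge1$, using $\cosh\tau\ge\re^\tau/2$, it is at most
\[
\int_0^\infty\frac{1+\re^{-\tau}}{\sqrt{\cosh\tau}}\,\rd\tau\le\sqrt2\int_0^\infty\big(\re^{-\tau/2}+\re^{-3\tau/2}\big)\,\rd\tau=\frac{8\sqrt2}{3}.
\]
For $X=0$ and $D<1$, since $f\le1$, it exceeds its value at $D=1$ by at most
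\[
2\int_0^\infty\left(\frac{1}{\sqrt{D^2+y^2}}-\frac{1}{\sqrt{1+y^2}}\right)\rd y=2\log\frac1D.
\]
Thus $K_2\le3.78+2\log^+(L/d)$. Since $2/L<0.29$, this and \eqref{K1} show that $2/L+K_1+K_2\le m_N+2\log^+(L/d)$. The result follows from \eqref{rep}, \eqref{I1} and \eqref{I2}.
\end{proof}

For real $x$ the point $z=\re^{\ri\pi/4}x$ has $\Rea z^2=0$, so that with $T^2=L$ the logarithmic term in \eqref{key} vanishes. This leads to our main result.

\begin{theorem}\label{thm:main}
For $N\ge1$ and $x\in\R$,
\begin{equation}\label{pointwise}
|F(x)-F_N(x)|\le\eta_N(x):=\frac{m_N\sqrt L}{2\pi}\,\frac{|x|}{\sqrt{x^4+L^2}}\,\re^{-L}.
\end{equation}
Consequently,
\begin{equation}\label{mainbounds}
|F(x)-F_N(x)|\le c_N\,\re^{-2\pi N},\qquad\frac{|F(x)-F_N(x)|}{|F(x)|}\le c_N^*\,\re^{-2\pi N},
\end{equation}
where
\[
c_N:=\frac{\re^{-\pi/4}}{2\sqrt2\,\pi}\,m_N<0.052\,m_N,\qquad
c_N^*:=\re^{-\pi/4}\left(\sqrt{2N+\tfrac14}+\frac{1}{\sqrt2\,\pi}\right)m_N<0.79\,m_N\sqrt N.
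\]
\end{theorem}

\begin{proof}
By \eqref{Fw} and \eqref{FNpsi},
\begin{equation}\label{FE}
F(x)-F_N(x)=\tfrac12\,\re^{\ri x^2}\,\cE_{\sqrt L}\big(\re^{\ri\pi/4}x\big).
\end{equation}
For $x\ge0$ we apply Proposition \ref{prop:bound} with $T^2=d=L$ and $|z^2-T^2|=\sqrt{x^4+L^2}$, which gives \eqref{pointwise}. The case $x<0$ follows because $F-F_N$ is odd. The first bound in \eqref{mainbounds} is then a consequence of $|x|/\sqrt{x^4+L^2}\le1/\sqrt{2L}$.

By \eqref{Fw} and \eqref{wbounds}, $1/(2+2\sqrt\pi\,x)\le|F(x)|\le1/2$ for $x\ge0$, so that $|F(x)|=|1-F(-x)|\ge1/2$ for $x\le0$. Hence, for all real $x$,
\[
\frac{\eta_N(x)}{|F(x)|}\le\big(2+2\sqrt\pi\,|x|\big)\,\eta_N(x)\le\frac{m_N}{\pi}\left(\frac{1}{\sqrt2}+\sqrt{\pi L}\right)\re^{-L}=c_N^*\,\re^{-2\pi N}.\qedhere
\]
\end{proof}

\subsection{Extension of the error bounds to the complex plane}\label{sec:complex}

To approximate $w$ we keep the correction term only where $|\re^{-z^2}|>\re^{-2\pi N}$. For $\Ima z\ge0$ define
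\begin{equation}\label{wN}
w_N(z):=\begin{cases}r_N(z)+\psi(z),&\Rea z^2<2\pi N,\\ r_N(z),&\Rea z^2\ge2\pi N,\end{cases}
\end{equation}
with the removable singularities at $\pm t_k$ filled in. For $\Ima z<0$ define $w_N(z):=2\re^{-z^2}-w_N(-z)$.

\begin{theorem}\label{thm:w}
For $N\ge1$,
\begin{align}
|w(z)-w_N(z)|&\le7N\,(16+3\log N)\,\re^{-2\pi N},&&z\in\C,\label{wabs}\\
\frac{|w(z)-w_N(z)|}{|w(z)|}&\le41N^{3/2}(16+3\log N)\,\re^{-2\pi N},&&\Ima z\ge0.\label{wrel}
\end{align}
\end{theorem}

\begin{proof}
By \eqref{wsym} it suffices to consider $\Ima z\ge0$. Choose $T^2=2\pi N+\pi/4=L$ if $\Rea z^2<2\pi N$, and $T^2=2\pi N-\pi/4=L-\pi/2$ otherwise. In both cases $w(z)-w_N(z)=\cE_T(z)$ and $|z^2-T^2|\ge d\ge\pi/4$. Since $T^2\ge7\pi/4$,
\[
\frac{|z|^2}{|z^2-T^2|}\le1+\frac{4T^2}{\pi}\le1.46\,T^2,\qquad
\frac{|z|}{|z^2-T^2|}\le\left(\frac4\pi\cdot1.46\,T^2\right)^{1/2}\le1.37\,T.
\]
Further, since $L\le9\pi N/4$,
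\[
\frac L\pi\,\re^{-T^2}\le4.94\,N\re^{-2\pi N},\qquad m_N+2\log^+\frac Ld\le m_N+2\log(9N)\le16+3\log N.
\]
Inserting these in \eqref{key} gives \eqref{wabs}, as $4.94\times1.37<7$. By \eqref{wbounds} the relative error is at most $(1+\sqrt\pi\,|z|)\,|\cE_T(z)|$. Since $\sqrt\pi\,T\le\frac32\pi\sqrt N$ and $4.94\,(1.37+1.46\cdot\frac32\pi)<41$, we obtain \eqref{wrel}.
\end{proof}

\begin{remark}\label{rem:switch}
For $z$ close to $\pm t_k$ the two terms in \eqref{wN} are large and nearly cancel. This does not affect the Fresnel integrals of real argument. For general $z$ it can be avoided, as in \cite{HR,AC}, by switching to an interlacing rule. Define $t_k^*$ by $\Theta(t_k^*)=2k\pi$ for $k=0,\dots,N$, put $a_k^*:=2\exp(-t_k^{*2})/\Theta'(t_k^*)$, and replace $r_N$ and $\psi$ by
\[
\frac{\ri a_0^*}{z}+2\ri z\sum_{k=1}^N\frac{a_k^*}{z^2-t_k^{*2}}\qquad\text{and}\qquad\frac{2\re^{-z^2}}{1-\re^{-\ri\Theta(z)}}.
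\]
Lemma \ref{lem:psi}(a) covers both signs, and $2N\pi<\Theta(T)<(2N+1)\pi$. The proofs above therefore apply to this rule too, and give the same bounds. At each $z$ with $\Ima z\ge0$ and $\Rea z^2<2\pi N$, at least one of the denominators $1\pm\re^{-\ri\Theta(z)}$ has modulus at least $\sqrt2$.
\end{remark}

\subsection{Optimality of the exponent}\label{sec:opt}

Could a different substitution, or a different quadrature rule altogether, do better? Any rule with nodes $\pm s_1,\dots,\pm s_N$, applied to \eqref{wint}, produces a function
\begin{equation}\label{class}
r(z)=zR(z^2),\quad\text{$R$ rational with at most $N$ finite poles, counted with multiplicity.}
\end{equation}
This class allows complex nodes and weights, and also rules that use derivatives. A residue correction carries the factor $\re^{-z^2}$, so where that factor has fallen to the level of the required accuracy, $r$ must approximate $w$ unaided. The next theorem, proved in the appendix, limits how well it can do so.

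\begin{theorem}\label{thm:lower}
Let $r$ be of the form \eqref{class}, let $\Lambda>0$ and $K\ge0$, and suppose that
\begin{equation}\label{hyp}
|w(z)-r(z)|\le K\re^{-\Lambda}\qquad\text{whenever }\Rea z^2=\Lambda\text{ and }\Ima z\ge0.
\end{equation}
Then, with $\kappa:=\log(K+2)$,
\begin{equation}\label{lower}
\Lambda\le2\pi N+2\kappa+\frac{4\kappa}{\pi}\log^+\frac\Lambda\kappa.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:opt}
Let $c>0$. For each $N$ let $r^{(N)}$ be of the form \eqref{class}, and let $\chi^{(N)}$ be an arbitrary correction term. Suppose that, as $N\to\infty$, both $|w-r^{(N)}-\chi^{(N)}|$ and $|\chi^{(N)}|$ are at most $\re^{-cN+o(N)}$, uniformly on the curve
\[
\big\{z:|\re^{-z^2}|=\re^{-cN},\ \Ima z\ge0\big\}.
\]
Then $c\le2\pi$. The approximations \eqref{wN} satisfy these hypotheses with $c=2\pi$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:lower} applies with $\Lambda=cN$ and $\kappa=o(N)$. Since $y\log^+(c/y)\to0$ as $y\to0^+$, dividing \eqref{lower} by $N$ and letting $N\to\infty$ gives $c\le2\pi$. The last statement follows from \eqref{wabs}, because the correction in \eqref{wN} is zero on $\Rea z^2=2\pi N$.
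\end{proof}

The hypothesis on $\chi^{(N)}$ holds whenever the correction is omitted on the curve, or is $\re^{-z^2}$ times a factor of size $\re^{o(N)}$ there.

\section{Approximating $C(x)$ and $S(x)$}\label{sec:CS}

In view of \eqref{CSF} we define real functions $C_N$ and $S_N$ by
\[
C_N(x)+\ri S_N(x):=\sqrt2\,\re^{\ri\pi/4}\Big(\tfrac12-F_N\big(\sqrt{\pi/2}\,x\big)\Big),\qquad x\in\R.
\]
Since $C(x)\sim x$ and $S(x)\sim\pi x^3/6$ as $x\to0$, relative accuracy near the origin requires errors that vanish to the same orders. As in \cite{ACL}, we obtain this from Cauchy's estimates.

\begin{theorem}\label{thm:CS}
For $x\in\R$, both $|C(x)-C_N(x)|$ and $|S(x)-S_N(x)|$ are at most $\sqrt2\,c_N\re^{-2\pi N}$. For $-1<x<1$,
\[
|C(x)-C_N(x)|\le\frac{\gamma_N|x|}{1-x^4},\qquad|S(x)-S_N(x)|\le\frac{\gamma_N|x|^3}{1-x^4},\qquad\gamma_N:=\frac{2m_N}{\sqrt L}\,\re^{-L}.
\]
\end{theorem}

\begin{proof}
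The first statement is immediate from \eqref{mainbounds}. For the second, recall that $\cE_{\sqrt L}$ is odd and analytic in $|z|<\sqrt L$ and is real on the imaginary axis. Hence $\cE_{\sqrt L}(z)=\ri z\,h(z^2)$, where $h$ has real Maclaurin coefficients. With $\xi=\sqrt{\pi/2}\,x$, \eqref{FE} gives
\[
(C-C_N)(x)+\ri\,(S-S_N)(x)=\frac{\xi}{\sqrt2}\,\re^{\ri\xi^2}h(\ri\xi^2)=\sum_{n=0}^\infty\ri^nb_nx^{2n+1},
\]
where the $b_n$ are real and the series converges for complex $x$ with $|x|^2<2L/\pi$. On the circle $|x|=1$ the point $z=\re^{\ri\pi/4}\xi$ has $|z|^2=\pi/2$, so that, with $T^2=L$, $|z^2-L|\ge d\ge7L/9$. By Proposition \ref{prop:bound} and the oddness of $\cE_{\sqrt L}$, the sum of the series on this circle has modulus at most
\[
\frac{\re^{\pi/2}}{\sqrt2}\cdot\frac{9\sqrt{\pi/2}}{7\pi\sqrt L}\left(m_N+2\log\frac97\right)\re^{-L}\le\gamma_N.
\]
Thus $|b_n|\le\gamma_N$ for all $n$. For real $x$ the terms with $n$ even sum to $C-C_N$ and those with $n$ odd sum to $\ri(S-S_N)$, and the bounds follow.
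\end{proof}

\section{Comparison of Methods}\label{sec:compare}

The ratios of the bounds \eqref{mainbounds} to the corresponding bounds \eqref{oldbounds} are at most
\[
0.26\,m_N\sqrt{N+1/2}\;\re^{-\pi N}\qquad\text{and}\qquad0.35\,m_N\sqrt N\,\re^{-\pi N}.
\]
Both expressions are less than $0.17$ for $N=1$ and decrease exponentially. Table \ref{tab} lists some values. In particular, six terms guarantee a relative error below $10^{-15}$ on the whole real line.

\begin{table}[h]
\centering
\begin{tabular}{c|cc|cc}
&\multicolumn{2}{c|}{absolute error}&\multicolumn{2}{c}{relative error}\\
$N$&bound \eqref{oldbounds}&bound \eqref{mainbounds}&bound \eqref{oldbounds}&bound \eqref{mainbounds}\\\hline
2&$8.6\times10^{-4}$&$2.1\times10^{-6}$&$1.7\times10^{-2}$&$4.3\times10^{-5}$\\
4&$9.6\times10^{-7}$&$7.8\times10^{-12}$&$2.5\times10^{-5}$&$2.2\times10^{-10}$\\
6&$1.3\times10^{-9}$&$2.8\times10^{-17}$&$3.7\times10^{-8}$&$9.3\times10^{-16}$\\
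12&$3.8\times10^{-18}$&$1.3\times10^{-33}$&$1.6\times10^{-16}$&$5.7\times10^{-32}$
\end{tabular}
\caption{Proved error bounds, rounded up, for the approximation \eqref{old} of \cite{ACL} and for \eqref{FN}.}
\label{tab}
\end{table}

Similarly, the bounds of Theorem \ref{thm:w} are smaller than \eqref{ACbounds} with $n=N$ for every $N\ge1$. With seven terms they guarantee absolute and relative errors in $w$ below $8.5\times10^{-17}$ and $1.4\times10^{-15}$. The bounds \eqref{ACbounds} with twelve terms are about $6.6\times10^{-16}$ and $1.4\times10^{-14}$.

Each term of the sum in \eqref{FN} costs the same as a term in \eqref{old}, and both formulae need two complex exponentials. The new formula needs, in addition, one complex square root and a fixed number of arithmetic operations. The nodes and weights are computed once for each $N$. The left hand side of \eqref{kepler} is increasing and concave on $[0,\pi/2]$, so Newton's method started from $0$ converges monotonically to $\phi_k$. As an example, $N=1$ gives $t_1^2\approx0.55395$, $a_1\approx0.28185$, and
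\[
F_1\big(\sqrt{\pi/2}\big)\approx-0.10906+0.17084\,\ri,\qquad F\big(\sqrt{\pi/2}\big)\approx-0.10908+0.17082\,\ri.
\]
All the bounds above are for exact arithmetic. We report no timings or floating point experiments, and in double precision the cost of the square root will offset part of the saving in terms.

\section{Concluding Remarks}

Applying the modified trapezium rule in the variable \eqref{Theta} doubles the exponent in the error bounds of \cite{ACL} and \cite{AC}, and so asymptotically halves the number of terms needed for a given accuracy. The symmetry, real-analyticity and relative accuracy of \eqref{old} are retained. One feature of \eqref{old} that we do not retain is analyticity in a strip about the real axis: our region $\Ima x^2>-L$ narrows at infinity in the second and fourth quadrants.

Corollary \ref{cor:opt} settles the optimal exponent for corrected quadrature rules for $w$ in the complex plane. It does not exclude a larger exponent for rules that are required to be accurate only for real arguments of $F$. We leave that question open, along with the best powers of $N$ and $\log N$ in Theorems \ref{thm:main} and \ref{thm:w}.

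\appendix
\section{Appendix: The lower bound}

In this appendix we prove Theorem \ref{thm:lower}. We show that the Blaschke product formed from the poles of $r$ must be exponentially small on an interval, and then use the following lemma to count its zeros.

\begin{lemma}\label{lem:green}
If $\Rea b>0$, then
\[
U(b):=\int_0^{\pi/2}\log\left|\frac{\sin\theta+\bar b}{\sin\theta-b}\right|\frac{\rd\theta}{\sin\theta}\le\frac{\pi^2}{2}.
\]
\end{lemma}

\begin{proof}
For $p>0$,
\[
\left|\frac{p+\bar b}{p-b}\right|^2=\frac{p^2+|b|^2+2p\Rea b}{p^2+|b|^2-2p\Rea b}\le\left(\frac{p+|b|}{p-|b|}\right)^2,
\]
so that $U(b)\le U(|b|)$. For real $b\ge1$ the integrand decreases as $b$ increases, so it is enough to consider $0<b\le1$. Write $b=2\beta/(1+\beta^2)$ with $0<\beta\le1$, and substitute $u=\tan(\theta/2)$. Then
\[
U(b)=\int_0^1\log\left|\frac{(u+\beta)(1+u\beta)}{(u-\beta)(1-u\beta)}\right|\frac{\rd u}{u}
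=\int_0^\infty\log\left|\frac{u+\beta}{u-\beta}\right|\frac{\rd u}{u}
=4\sum_{n=0}^\infty\frac{1}{(2n+1)^2}=\frac{\pi^2}{2},
\]
where in the second step we replaced $u$ by $1/u$ in the contribution of $(1+u\beta)/(1-u\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\Omega:=\{z:\Rea z^2<\Lambda\}$ and $e:=w-r$. Since $r$ is odd, \eqref{wsym} gives
\begin{equation}\label{efun}
e(z)+e(-z)=2\re^{-z^2}.
\end{equation}
Together with \eqref{hyp}, this shows that $|e|\le(K+2)\re^{-\Lambda}=\re^{\kappa-\Lambda}$ on all of $\partial\Omega$. In particular $r$ has no poles on $\partial\Omega$. By \eqref{hyp} and \eqref{wbounds}, $r$ is bounded along a curve tending to infinity, so, being rational, it is bounded near infinity.

Let $\Lambda-p_1,\dots,\Lambda-p_n$ be the poles of $R$ with real part less than $\Lambda$, repeated according to multiplicity. Then $n\le N$ and $\Rea p_j>0$. Put
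\[
B(p):=\prod_{j=1}^n\frac{p-p_j}{p+\bar p_j},
\]
so that $|B(p)|\le1$ for $\Rea p\ge0$. The function $r(z)B(\Lambda-z^2)$ is analytic and bounded on $\overline\Omega$.

As in \S\ref{sec:F}, but with $\Lambda$ in place of $L$, the map $z=\sqrt{2\Lambda}\sin(\zeta/2)$, with $\zeta=\phi+\ri\sigma$, takes the strip $|\phi|\le\pi/2$ onto $\overline\Omega$, and $\Lambda-z^2=\Lambda\cos\zeta$. On this strip consider the analytic function
\[
G(\zeta):=e(z)\,B(\Lambda-z^2)\exp\left(-\tfrac12\Lambda\re^{\ri\zeta}\right).
\]
The last factor has modulus $\exp(-\frac12\Lambda\re^{-\sigma}\cos\phi)\le1$. For $\sigma\ge0$ we have $|w(z)|\le1$, so that $G$ is bounded there. For $\sigma<0$ we write $w(z)=2\re^{-z^2}-w(-z)$ and note that $|w(-z)|\le1$ and
\[
\left|\re^{-z^2}\exp\left(-\tfrac12\Lambda\re^{\ri\zeta}\right)\right|=\exp\left(-\Lambda+\tfrac12\Lambda\re^{\sigma}\cos\phi\right)\le1.
\]
Thus $G$ is bounded on the whole strip, and $|G|\le\re^{\kappa-\Lambda}$ on its boundary. A bounded analytic function on a strip that is continuous up to the boundary obeys the maximum principle \cite[Theorem 12.8]{Ru}. Hence $|G|\le\re^{\kappa-\Lambda}$ throughout.

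Now let $0<p\le\Lambda$ and $x=\sqrt{\Lambda-p}$. At $z=\pm x$ we have $\sigma=0$ and $\Lambda\cos\phi=p$, so that $|e(\pm x)B(p)|\le\re^{\kappa-\Lambda+p/2}$. By \eqref{efun},
\[
2\re^{p-\Lambda}|B(p)|=\big|\big(e(x)+e(-x)\big)B(p)\big|\le2\re^{\kappa-\Lambda+p/2},
\]
this holding by continuity if $x$ is a pole of $r$. Since also $|B(p)|\le1$,
\begin{equation}\label{Bsmall}
\sum_{j=1}^n\log\left|\frac{p+\bar p_j}{p-p_j}\right|\ge\max\left(\frac p2-\kappa,\,0\right),\qquad0<p\le\Lambda.
\end{equation}

If $\Lambda\le2\kappa$ then \eqref{lower} is trivial. Otherwise define $\theta_0\in(0,\pi/2)$ by $\sin\theta_0=2\kappa/\Lambda$. Put $p=\Lambda\sin\theta$ in \eqref{Bsmall} and integrate over $(0,\pi/2)$ with respect to $\rd\theta/\sin\theta$. By Lemma \ref{lem:green},
\[
\frac{\pi^2N}{2}\ge\sum_{j=1}^nU(p_j/\Lambda)\ge\frac\Lambda2\left(\frac\pi2-\theta_0\right)-\kappa\log\cot\frac{\theta_0}{2}.
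\]
Finally, $\theta_0\le\frac\pi2\sin\theta_0=\pi\kappa/\Lambda$ and $\cot(\theta_0/2)\le2/\sin\theta_0=\Lambda/\kappa$. Therefore
\[
\frac{\pi^2N}{2}\ge\frac{\pi\Lambda}{4}-\frac{\pi\kappa}{2}-\kappa\log\frac\Lambda\kappa,
\]
which is \eqref{lower}.
\end{proof}

\end{document}
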